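# A selection rule for frequency locking and burst sequences in inhibitory modular networks with two time-scales

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of four inhibitory modules of Hindmarsh–Rose (HR) neurons have shown that a mismatch in time-scales produces periodic burst sequences and a few locked frequency ratios. We derive such states for any numbers $m$ of slow and $n$ of fast modules. When the competition between modules depends monotonically on how many bursts they have waited through, the slow-to-fast frequency ratio is given by a max–min formula. It does not depend on the initial order and always has the form $n/k$ or $l/m$. This rule accounts for all the ratios reported for four modules. For the HR equations with strong inhibition, slow adaptation and steep synapses, we prove synchronization within modules, periodic burst sequences and frequency locking on open sets of initial data, and we locate the plateaus.

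## 1. Introduction

Groups of neurons that inhibit one another tend to be active in turn. With two groups the result is usually alternation, often because one group rebounds when the other releases it [1]. With more groups, each release starts a race to threshold, and the order of activity depends on the history of the network.

Rubin and Terman [2] used this race to construct maps that predict the activation order of three heterogeneous cells. Our reduction follows their idea. Harmonic locking of heterogeneous spiking neurons was analysed by Chow [3], and coexisting rhythms of three bursters were mapped numerically in [4]. Recent designs of rebound networks impose the order through additional excitatory links [5].

Mozumdar and Ambika [6] found that differing time-scales alone can organize the order. They simulated four modules of HR neurons [7] and tabulated the burst sequences. For two slow and two fast modules they obtained the ratios $1$, $2/3$ and $1/2$. Their study leaves open why these ratios are selected and what happens with more modules.

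In this work we address both questions analytically. We show that the relevant ratios are

$$
\mathcal R_{m,n}=\{n/k:\ k\ge n\}\cup\{l/m:\ 0\le l\le m\},\qquad k,l\in\mathbb Z, \tag{1}
$$

and that each positive one is enforced by two conditions on the outcomes of races. We then verify these conditions for HR networks. Related rules occur in age-based scheduling, where cycles of two sources [8] and large populations with two classes [9] have been studied. Our comparison arguments are in the spirit of the theory of min–max functions [10]. To our knowledge, the selection rule (1) and its realization in HR networks are new.

Section 2 introduces the model, and Section 3 reduces its dynamics to successive races. Section 4 proves the selection rule and can be read independently. Section 5 gives the locked states of the HR network, and Section 6 discusses the scope of the results.

## 2. Modular network with slow and fast communities

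There are $N$ neurons in $M=m+n$ equal modules. Each neuron is inhibited by all neurons outside its module. We put $w=I_e-z$ and $J=I_e-4x_r$, where $z$ is the adaptation variable, $I_e$ the applied current and $x_r$ the usual HR constant. A neuron of module $i$ obeys

$$
\begin{aligned}
\dot x&=\nu_i\,[\,y-x^3+3x^2+w-g(2-x)s_i\,],\\
\dot y&=\nu_i\,[\,1-5x^2-y\,],\\
\dot w&=\epsilon\eta_i\,[\,J-4x-w\,].
\end{aligned}\tag{2}
$$

Here $g=\beta N/M$, with $\beta$ the strength of one synapse. The input $s_i$ is $M/N$ times the sum of $\Gamma(x)=1/(1+e^{-\lambda(x-\theta)})$ over the neurons outside module $i$.

The $n$ fast modules have $\eta_i=1$, and the $m$ slow ones have $\eta_i=\eta\le1$. The choice $\nu_i=\eta_i$ is the model of [6], which we call *full mismatch*. We also treat $\nu_i=1$, called *adaptation mismatch*.

A *burst* is a maximal time interval with $x>\theta$, and its end is a *release*. We consider two parameter ranges.

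- **(I)** $-4/3<\theta<-1.3$ and $J\le-5.2$. The neurons burst by rebound, and the synapse stays on through the spiking range.
- **(II)** $1.85<\theta<2$ and $J\le0$. The synapse transmits the depolarized plateau of the rebound. This range includes $I_e=3$, $x_r=1.6$.

The *strong inhibition regime* means the following order of choices. Fix $m,n,\theta,J$ and a lower bound $\eta_0>0$ for $\eta$. Take $g$ large, then $\epsilon$ small, then $\lambda$ large. All three remain finite and nonzero. Positive constants $c,C$ do not depend on them. *Slow time* means $\epsilon t$.

We use Fenichel's theorem [11] in the following form. A compact branch of hyperbolic sinks of the $(x,y)$ system persists as a slow manifold, on which $w$ obeys the reduced equation up to $O(\epsilon)$. A neighbourhood has an invariant fibration, $O(\epsilon)$-close in $C^1$ to the planes $w=\text{const}$. The fibres contract at any rate smaller than that given by the eigenvalues.

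## 3. Travelling bursts under strong inhibition

Until Lemma 4 we work in the invariant subspace where each module is synchronous. We always have $y\le1$, since this region is forward invariant. Write

$$G(x)=x^3+2x^2,\qquad L(x)=x^3-3x^2+x .$$

For a free neuron ($s=0$) with $\nu=1$ and frozen $w$, put $P=\dot x$, $Q=x+y+w$ and $A=w+1-G(x)$. Then

$$
P=Q-L(x),\qquad \dot Q=A,\qquad \dot P=A-L'P,\qquad \dot y=A-P. \tag{3}
$$

### 3.1. Recovery and the race to threshold

Let $s=1$ and $|w|\le10\sqrt g$. For large $g$ we have $\dot x<0$ on $-1\le x\le\theta$, so an inhibited neuron cannot reach threshold.

The equilibria at frozen $w$ solve $w=G(x)-1+g(2-x)$. By concavity there is exactly one, $x=X(w)$, in $x<-1$. It is a sink, with

$$X=-\sqrt g\,(1+o(1)),\qquad 0<X'(w)=O(1/g).$$

Large boxes $|x|\le B$, $-5B^2\le y\le1$ are forward invariant, and the system is cooperative for $x<0$. Bounded orbits of planar cooperative systems converge to equilibria [12], so this sink attracts all states with $x\le\theta$.

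On this branch $w$ follows the slow flow $\Phi_\tau$ of $dw/d\tau=J-4X(w)-w$. The flow has a fixed point $W=4\sqrt g\,(1+o(1))$, and

$$
W-\Phi_\tau(w)=(W-w)\,e^{-\tau(1+O(1/g))}. \tag{4}
$$

Let $R(w)$ be the time that (3) takes to reach $\theta$ from the inhibited sink, and put $r(w)=\log[R(w)/R(W)]$.

**Lemma 1.** For large $g$ and $W/2\le w\le2W$, the threshold is reached with $\dot x>0$, and

$$
c\le R\le C\log W,\qquad \frac{c}{W\log W}\le -r'(w)\le\frac CW. \tag{5}
$$

*Proof.* On $x\le2$ we have $A\ge w-15$. Initially $P=A$, so $P$ stays positive by (3). Also $Q(0)=-5g(1+o(1))$.

Since $-G\ge-L/2-C$ on $x\le2$ and $Q>L$, we have $\dot Q\ge(w-Q)/2$. Thus, unless $\theta$ is reached earlier, $Q\ge1$ after a time $O(\log W)$. The remaining time is at most $\int_{-\infty}^2dx/(1-L)<\infty$. Hence $R\le C\log W$.

Regard $P$ as a function of $(x,w)$ and put $\pi=\partial_wP$. Differentiating $\partial_xP=A/P-L'$, its initial condition, and $R=\int_X^\theta dx/P$ gives

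$$
\dot\pi=1-\frac{A\pi}{P},\qquad \pi(0)=1-10XX'\in(1,2),\qquad -R'=\frac{X'}{P(0)}+\int_0^R\frac\pi P\,dt .
$$

Therefore $\pi>0$ and $\int_0^R(A\pi/P)\,dt\le R+2$. It follows that $-R'\le C(R+1)/W$.

For the lower bound, consider $x\le0$. There $L'>\max(G',0)$. Also $P\le A$, because $\ddot y=-\dot y-10xP$ and $\dot y(0)=0$. The function $Z=P\pi-P^2/(2A)$ is initially positive and satisfies

$$
\dot Z=-L'Z+\frac{P^2}{2A}\Big(L'-\frac{G'P}{A}\Big)\ge-L'Z .
$$

Hence $\pi/P\ge1/(2A)$ on $x\le0$.

We claim that $P<A/5$ at $x_1=-w^{1/3}$. Wherever $x\le x_1$ and $P\ge A/5$, we have $\partial_x(P-A/5)\le5-4L'/5<0$. If the claim failed, $P\ge A/5$ would therefore hold on all of $[X,x_1]$. Then $\partial_xQ\le5$, giving $Q(x_1)\le-4g$. This contradicts $Q(x_1)>L(x_1)\ge-C\sqrt g$.

Thus $Q(x_1)\le-w+(2w+1)/5$, whereas $Q>-10$ at $x=-4/3$. Between these points $A\le2w+1$, so the passage takes a time at least $1/5$. This gives $R\ge1/5$ and $-R'\ge c/W$, and (5) follows. ∎

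### 3.2. The rebound burst

Let $x_+(w)$ be the positive root of $G(x)=w+1$, and let $w_1=10^4$.

**Lemma 2.** Fix a large $g$. Let a free neuron with $\nu=\eta=1$ start in a compact set of states with $x=\theta$, $\dot x>0$ and $w=w_0\in[W/2,2W]$. There are numbers $w_e,\tau_e$, independent of the starting state and bounded independently of $g$ and $\epsilon$, for which the following holds as $\epsilon\to0$.

The burst lasts a slow time $T(w_0)+o(1)$, where

$$
T(w_0)=\tau_e+\int_{w_1}^{w_0}\frac{dw}{w+4x_+(w)-J}=\log W+O(1). \tag{6}
$$

It ends transversally with $w=w_e+o(1)$, and $x$ then stays below $\theta$ for a time at least $c/\epsilon$.

*Proof. Step 1: the upper branch.* Freeze $w\ge w_1$. Then $x$ stays below $2w^{1/3}$. While $x\ge\theta$, we have $\dot y\ge1$ whenever $y\le-20w^{2/3}$. Thus $y\ge\min(y(0),-20w^{2/3})$. Since $w>20w^{2/3}$, this prevents a return to $\theta$ and eventually forces $x>3$.

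In $x>3$ the divergence $-L'$ is negative. By the theorems of Bendixson and Poincaré–Bendixson, the orbit converges to the equilibrium at $x_+$. Its eigenvalues solve $\Lambda^2+L'\Lambda+G'=0$. Their real parts are negative for $x_+>1+\sqrt{2/3}$, which includes $w\ge12$, and are below $-1$ for $x_+\ge3$.

By Fenichel's theorem, the full solution descends this branch to $w_1$ in the slow time given by the integral in (6), up to $o(1)$. Let $\tau_0=\log W+O(1)$ be that integral with upper limit $W/4$. All the solutions arrive within $e^{-2\tau_0/(3\epsilon)}$ of one point of the section $w=w_1$.

We show below that from this section the burst ends within a time $C/\epsilon$, inside a bounded set independent of $g$. Separations therefore grow by at most $e^{C/\epsilon}$. For large $g$, all solutions within $e^{-\tau_0/(2\epsilon)}$ of that point remain exponentially close. One of them defines $w_e$ and $\tau_e$.

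In range (II) the solution simply follows the attracting branch through $\theta$, with $\dot x\le-c\epsilon$, and the lemma follows. It remains to treat range (I).

*Step 2: the burst ends.* The solution follows the branch down to $w=12$. While $x\ge\theta$, we have $\dot w<0$ for $w\ge0.14$, and the solution stays in a fixed bounded set. Since $4x+G$ is increasing,

$$
\frac{d}{dt}\,[w+\epsilon(x+y)]=\epsilon\,[J+1-4x-G(x)]\le-0.05\,\epsilon .
$$

So $x$ reaches $\theta$ within a time $C/\epsilon$.

*Step 3: no trough between spikes ends it early.* We show that $w+1\le G(-1.3)+o(1)$ when $x$ first reaches $-1.3$. Otherwise, a limit of time translates as $\epsilon\to0$ gives a solution of (3) with

$$I:=w+1\in(G(-1.3),13],\qquad x(0)=-1.3,$$

which is bounded and has $x\ge-1.3$ for $t\le0$. Here $0<x_+<1.84$.

Put $U(x)=\int_{x_+}^x(G-I)$ and $E_a=(Q-a)^2+2U$. Then

$$\dot E_a=2(G-I)(a-L).$$

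We have $L<0.09$ for $x\le2$ and $L>-2.1$ for $x\ge0$. Hence $E_{0.1}$ decreases to the left of $x_+$, and $E_{-2.1}$ decreases to the right. Since $Q(0)\le L(-1.3)=-8.567$,

$$E_{0.1}(0)\ge Y^2,\qquad Y:=\sqrt{8.667^2+2U(-1.3)}.$$

Follow the orbit backwards. It meets $x=x_+$ with $Q\le0.1-Y$, and then meets it again with $Q\ge0.1+(Y-4.4)$. Both meetings occur, because an orbit remaining on one side would tend backwards to the equilibrium. There both energies are at most $2.2^2$, which is too small.

Continuing backwards, $x$ decreases as long as $Q>0.1$. It cannot reach $-0.7$ with $Q\ge0.1$, since then $P>2$. Indeed, on $[-1.3,-0.7]$ we have $L'\ge6.67$, so $P\ge2$ implies $\dot P<0$, and the backward orbit would leave $x\ge-1.3$. Thus $Q=0.1$ at some $x>-0.7$, which gives

$$Y-4.4\le\sqrt{2U(-0.7)}.$$

Since $G\ge I(x/x_+)^3$ on $[0,x_+]$, we have $U(-0.7)\le(0.7+0.75x_+)I\le2.08I$. Also $U(-1.3)-U(-0.7)\ge0.6(I-1.2)$. Combining these bounds gives

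$$54.3\le18\sqrt I-1.2I .$$

The right side is below $50$ for $I\le13$, a contradiction.

*Step 4: the exit.* By Step 2, the bound on $w$ persists until $x$ reaches $\theta$. Fix $\theta'\in(\theta,-1.3)$. On $[\theta,\theta']$ we then have $A\le-2c$, so $\dot P\le-L'P-c$. Hence $x$ crosses $\theta$ with speed bounded away from zero.

Let $y_*$ be the larger of $1-5\theta^2$ and the value of $y$ at the crossing. The set $\{x\le\theta,\ y\le y_*\}$ traps the orbit until $w$ has changed by a fixed amount. This takes a time at least $c/\epsilon$. ∎

For a slow module under full mismatch, Lemma 2 applies after rescaling time, with the same $w_e$ and $\tau_e$. Under adaptation mismatch it applies with $\eta\epsilon$ in place of $\epsilon$, so these two bounded constants may depend on the class.

### 3.3. Handover and synchrony

An *entry state* is a state of the following kind. One module lies on $w=w_1$, within $e^{-\tau_0/(2\epsilon)}$ of the point in Step 1, with $\epsilon$ adjusted as just described. Every other module has $w\in[W/2,2W]$ and lies within distance $1$ of its inhibited sink.

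**Lemma 3.** Fix a large $g$ and $\sigma,\zeta>0$. For small $\epsilon$ and large $\lambda$, consider the first release after an entry state. Suppose that module $i$ minimizes $R(w_i)/\nu_i$ among the $M-1$ waiting modules, by a margin of at least $\sigma$.

Then $i$ alone bursts next, and the network passes through another entry state. At the following release,

$$
|w_i^+-w_e|<\zeta,\qquad \big|w_j^+-\Phi_{\eta_jT(w_i)/\eta_i}(w_j)\big|<\zeta\quad(j\ne i). \tag{7}
$$

*Proof.* First let $\Gamma$ be the step function. At the release, the waiting modules are within $o(1)$ of their sinks. All modules are now free, and module $j$ would reach $\theta$ after a time $R(w_j)/\nu_j+o(1)$. These times are bounded as $\epsilon\to0$. So the $w_j$ change by $o(1)$, and the module that just finished stays below threshold.

Module $i$ therefore crosses first. It confines all the others to $x<\theta$ and receives no input itself. Lemma 2 and Section 3.1 give (7). By (4) and (6), the next entry conditions hold strictly.

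Now fix $\epsilon$. The passage takes a bounded time, and its threshold crossings are transversal and occur at distinct times. A crossing module has no input from itself. Gronwall's inequality therefore gives convergence of the sigmoid solutions to the step solutions as $\lambda\to\infty$, with $C^1$ convergence of each module near its own crossing. By compactness this is uniform in the entry state and in $\eta\in[\eta_0,1]$. The strict conclusions persist. ∎

**Lemma 4.** In the strong inhibition regime, Lemma 3 can be iterated for all solutions of the $3N$ equations that start sufficiently near an entry state, as long as its margin condition holds. If that condition always holds, the neurons within each module synchronize exponentially.

*Proof.* Neurons of one module receive the same input. We therefore linearize (2) with $s_i(t)$ held fixed, first for the step function. Let $e=(\delta x,\delta y,\delta w)$ have maximum norm $1$ at a release where the module is waiting.

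Suppose the module loses the race. The fast transients change $\delta w$ by $O(\epsilon)$. Then $e$ aligns with the inhibited branch, along which $|\delta x|,|\delta y|\le|\delta w|$. By (4) and (6), its norm at the next release is at most $CW^{-\eta_0}$.

Suppose it wins. On the upper branch, split $e$ into a multiple of the vector field and a vector tangent to a fibre. Since $|\dot w|\ge c\epsilon W$ at the start of the burst, the multiple is at most $C/(\epsilon W)$. The fibre part becomes exponentially small, as in Lemma 2. When inhibition resumes, the neuron lies in a fixed bounded set, so

$$|\delta x|+|\delta y|\le C/(\epsilon W),\qquad |\delta w|\le C/W.$$

Within a time $O(1/g)$, during which $e$ grows by a bounded factor, the frozen system reaches a state with $x<0$ and $\dot x,\dot y\le-c$. From there its linearization is cooperative and has the negative solution $(\dot x,\dot y)$. Comparison gives $|\delta x|\le C|\dot x|/(\epsilon W)$.

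The transient thus adds at most $4\epsilon\int|\delta x|\,dt\le C|X|/W\le C$ to $|\delta w|$, up to $o(1)$. The ensuing inhibited phase again reduces the norm to $CW^{-\eta_0}$.

In both cases the norm falls below $1/2$ within two releases. These are strict estimates over bounded times. They persist for large $\lambda$, since the inputs converge in $L^1$, and for sufficiently small finite differences between neurons. Such differences also preserve the strict conclusions of Lemma 3. Induction completes the proof. ∎

## 4. Burst sequences for two time-scales

This section uses no differential equations. Suppose that the modules burst one at a time, and that within each class the module that has waited longest goes first. Each class then bursts in cyclic order. Record the bursts as a word in $S$ (slow) and $F$ (fast). Once every module has burst, define at each release

- $u$, the number of $F$'s since the $m$-th most recent $S$;
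- $v$, the number of $S$'s since the $n$-th most recent $F$.

The leading slow and fast candidates have waited through $m-1+u$ and $n-1+v$ bursts. Either $u\ge n$ and $v<m$, or $u<n$ and $v\ge m$. In the second case the fast candidate has waited longer.

If $i$ slow and $j$ fast bursts have occurred, the frequency ratio is the limit of $(i/m)/(j/n)$.

**Theorem 1 (locking criterion).** Let $\rho\in\mathcal R_{m,n}$ be positive, and put

$$k=\lfloor n/\rho\rfloor,\quad k'=\lceil n/\rho\rceil,\quad l=\lceil m\rho\rceil,\quad l'=\lfloor m\rho\rfloor .$$

Suppose that, from some time on:

- (S) the next letter is $S$ whenever $u\ge k$ and $v<l$;
- (F) the next letter is $F$ whenever $u<k'$ and $v\ge l'$.

Then $i/m-\rho j/n$ is bounded, whatever happens in the other races. In particular, the frequency ratio is $\rho$.

If $\rho=1$, or if exactly one of $n/\rho$ and $m\rho$ is an integer, the sequence is eventually periodic. With $\rho=a/b$ in lowest terms, the shortest cycle of labelled modules then has $(p:q)=(ma:nb)$ slow and fast bursts.

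*Proof.* Put $\alpha=n/(m\rho)$ and $\phi=j-\alpha i$. Then $k\le\alpha m\le k'$ and $\alpha l'\le n\le\alpha l$.

Consider an $F$ step from $(i,j)$ to $(i,j+1)$. By (S), either $u<k$ or $v\ge l$. In the first case take the earlier point $(i-m,j-u)$, just before the $m$-th most recent $S$. In the second take $(i-v,j+1-n)$, just after the $n$-th most recent $F$. At the chosen point $\phi\ge\phi(i,j+1)$. Hence $\phi$ never sets a new maximum.

For an $S$ step to $(i+1,j)$, condition (F) gives $u\ge k'$ or $v<l'$. The earlier point $(i+1-m,j-u)$, respectively $(i-v,j-n)$, then has $\phi\le\phi(i+1,j)$. Hence $\phi$ never sets a new minimum, and it is bounded.

For periodicity, let $\Pi(i,j)$ be the statement that the $i$-th $S$ precedes the $j$-th $F$. For large $i$ and $j$,

$$
\Pi(i-m,j-k)\ \text{and}\ \Pi(i-l,j-n)\ \Longrightarrow\ \Pi(i,j), \tag{8}
$$

$$
\neg\Pi(i-m,j-k')\ \text{and}\ \neg\Pi(i-l',j-n)\ \Longrightarrow\ \neg\Pi(i,j). \tag{9}
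$$

If (8) failed, the $j$-th $F$ would occur with $u\ge k$ and $v<l$. If (9) failed, the $i$-th $S$ would occur with $u<k'$ and $v\ge l'$. For $\rho=1$, these implications say that $\Pi$ is invariant under translation by $(m,n)$.

Suppose only $n/\rho$ is an integer, so $k'=k$ and $l'=l-1$. Call an orbit of translation by $(m,k)$ a *chain*. The function $\phi$ is constant on each chain. Outside a strip containing finitely many chains, $\Pi$ is determined by the sign of $\phi$.

We show by downward induction on $\phi$ that $\Pi$ is eventually constant on every chain. Compare the chain through $(i,j)$ with the one through $(i-l,j-n)$, where $\phi$ is larger by $\alpha l-n>0$. If $\Pi$ is eventually true on the latter, (8) propagates truth along the former. If it is eventually false there, then $\Pi(i-l',j-n)$ is also eventually false, and (9) propagates falsehood. Either way $\Pi$ is eventually constant. The word therefore repeats a block with $m$ letters $S$ and $k$ letters $F$.

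Suppose only $m\rho$ is an integer, so $l'=l$ and $k'=k+1$. Use chains along $(l,n)$ and compare with the chain through $(i-m,j-k)$, where $\phi$ is larger by $\alpha m-k>0$. The same induction gives a block with $l$ letters $S$ and $n$ letters $F$.

The labels recur once the block has been repeated often enough for its counts to be divisible by $m$ and $n$. This gives $(ma:nb)$, and no shorter cycle has ratio $\rho$. ∎

A *monotone rule* is a set $\mathcal S\subset\{(u,v):u\ge n,\ 0\le v<m\}$ that is closed under increasing $u$ and decreasing $v$. The next letter is $S$ exactly when $(u,v)\in\mathcal S$. Such a rule arises, for example, if each class has a fixed burst duration, longer rest shortens the time to threshold, and a slow module never beats a better-rested fast one.

**Theorem 2 (selection rule).** Under a monotone rule, every burst sequence is eventually periodic. Its frequency ratio does not depend on the initial history and equals

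$$
\rho=\max_{(u,v)\in\mathcal S}\ \min\Big(\frac nu,\ \frac{v+1}m\Big)\ \in\ \mathcal R_{m,n}, \tag{10}
$$

with $\rho=0$ if $\mathcal S$ is empty.

*Proof.* The empty case is immediate. Otherwise the maximum is attained, since $\mathcal R_{m,n}$ accumulates only at $0$. A maximizer has $u\le k$ and $v\ge l-1$, so monotonicity gives (S). A pair with $u<k'$ and $v\ge l'$ has $\min(n/u,(v+1)/m)>\rho$, so it is not in $\mathcal S$. This gives (F), and Theorem 1 applies.

Since $\phi$ is bounded, so are $u$ and $v$. The next letter is then a function of a window of fixed length, and the word is eventually periodic. ∎

If $\mathcal S$ grows with $\eta$, then $\rho(\eta)$ is a nondecreasing staircase with finitely many steps above any positive level. Ratios outside $\mathcal R_{m,n}$ do not occur even in narrow windows. For $m=n=2$, this excludes $3/4$ and $3/5$, for instance.

Table 1 compares the rule with the simulations in [6].

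| $(m,n)$ | $\mathcal R_{m,n}$, decreasing | $(ma:nb)$ | Reported in [6] |
|---|---|---|---|
| $(2,2)$ | $1,\frac23,\frac12,\dots$ | (2:2), (4:6), (2:4)\* | (2:2), (4:6), (2:4) |
| $(3,1)$ | $1,\frac23,\frac12,\frac13,\dots$ | (3:1), (6:3), (3:2), (3:3)\* | (3:1), (6:4), (3:2), (3:3) |
| $(1,3)$ | $1,\frac34,\frac35,\dots,\frac13,\dots,0$ | (1:3), (3:12), (3:15), …, (1:9), …, (0:3) | (1:3), (3:12), (3:15), (1:9), (0:3) |

**Table 1.** Selected and observed cycles as $\eta$ decreases. At the starred entries Theorem 1 fixes the ratio, and the shortest possible cycle is shown.

The (3:1) entry is printed under a different configuration in [6]. The word listed there as (6:4) begins and ends with the only fast module, which would then follow itself. We read this as a duplicated letter, and removing it gives (6:3).

## 5. Frequency locked states of the HR network

For $u\ge n$ and $0\le v<m$, define

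$$
\eta(u,v)=\frac{n-m+\sqrt{(n-m)^2+4uv}}{2u}.
$$

**Theorem 3.** Let $m,n\ge1$ and $0<\gamma<1/2$, and assume (I) or (II). In the strong inhibition regime, take any $\eta\ge\eta_0$ described below and any initial order of the modules. There is a corresponding nonempty open set of initial data in $\mathbb R^{3N}$ on which the neurons of each module synchronize exponentially. The modules burst one at a time in an eventually periodic sequence, with the following ratio.

**(a)** For full mismatch, write $1-\eta=g^{-\kappa/2}$ with $0<\kappa\le\infty$. If $\kappa$ is at distance at least $\gamma$ from $1,\dots,M-2$, then

$$
\rho=\frac lm,\qquad l=\min\{m,\ \max\{0,\ \lceil\kappa\rceil-n+1\}\}. \tag{11}
$$

Every arrangement of $l$ letters $S$ and $n$ letters $F$ occurs as a repeating block.

**(b)** For full mismatch, let $k>n$ be an integer not dividing $mn$, and put $d=\lfloor mn/k\rfloor$. If $m+k<2(n+d)$, then $\rho=n/k$ on an interval of $\eta$ located at $\kappa=n-1+d+o(1)$. Its length is at least $g^{-(m+k-2)/2-\gamma}$.

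**(c)** For adaptation mismatch, fix $\eta$ before $g$, different from all $\eta(u,v)$. Then $\rho$ is given by (10) with $\mathcal S=\{(u,v):\eta>\eta(u,v)\}$. Every positive member of $\mathcal R_{m,n}$ has a nonempty plateau, except those below $1/m$ when $m\ge n$.

*Proof.* **Initial data.** Set all $w_i=W$ and apply (7) without errors, letting each module burst once in the chosen order. Take the entry state corresponding to the last of these bursts, and a small neighbourhood of it. The chosen order serves as the initial history.

**Race times.** Suppose module $j$ has waited through at least one burst, and through a number of bursts bounded independently of $g$. Define its rest as $a=\sum\eta_j/\eta_i$, summed over those bursts. Take $\zeta$ to be a sufficiently large negative power of $W$. Equations (4)–(7) give

$$
r(w_j)=W^{-a+o(1)}. \tag{12}
$$

Here and below $o(1)$ refers to $g\to\infty$, uniformly in small $\epsilon$. For the module that has just finished, set $r=\infty$.

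Within a class, rests differ by at least $1$, so the module that has waited longest leads. The two leading candidates have

$$a_S=m-1+\eta u,\qquad a_F=n-1+v/\eta .$$

Let $\mu=\log(1/\eta)$ for full mismatch and $\mu=0$ for adaptation mismatch. By Lemma 3, the slow candidate wins when

$$
\mu+r_S<r_F, \tag{13}
$$

and loses when the inequality is reversed, provided there is a margin. If $v\ge m$, then $a_S\le M-2$ and $a_F\ge M-1$, so the fast candidate wins.

For $v<m$ we show in each case that (13) is a monotone rule, with a margin bounded below by a power of $W$. We choose $\sigma$ accordingly, before $\epsilon$, and argue by induction on releases. While a nonempty rule below is obeyed, runs of either letter have length bounded independently of $g$. All waits are then bounded, and (12) applies at the next release. Lemmas 3 and 4 continue the solution, and Theorem 2 gives the conclusions.

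**(a)** Here $\mu=W^{-\kappa+o(1)}$ for bounded $\kappa$, and $\mu$ decreases with $\kappa$. If $n-1+v=0$, the only fast module has just finished, and the slow candidate wins. Otherwise $\kappa$ differs from $n-1+v$ by at least $\gamma$.

If $\kappa<n-1+v$, then $\kappa\le a_F-\gamma$. So $\mu\gg r_F$, and the fast candidate wins. If $\kappa>n-1+v$, then $\eta\to1$, so $a_F=n-1+v+o(1)$ and $a_S\ge a_F+1-o(1)$. Both $\mu$ and $r_S$ are then much smaller than $r_F$, and the slow candidate wins.

The rule is therefore "$S$ if and only if $v<l$", which gives (11). When $l=0$ the slow waits are unbounded. In that case we need only $r_S\ge-C\zeta$, which follows from (4), (5) and (7).

To obtain a given block, end the initial order with it. If the last $l+n$ letters contain exactly $l$ letters $S$, the rule repeats the first of them. So the block recurs forever.

**(b)** Put $h=n-1+d$. The assumptions give $1\le h<m+k-2$ and $2h\ge m+k-1$. Define

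$$
D(\mu)=r\big(\Phi_{(n-1+de^{\mu})T(W)}(w_e)\big)-\mu .
$$

By (4)–(6), $D(0)=W^{-h+o(1)}$ and $D'=-1+o(1)$ on $[0,D(0)]$. The inequalities

$$
W^{-(m+k-1)+\gamma}<D(\mu)<W^{-(m+k-2)-\gamma} \tag{14}
$$

therefore define an interval of the stated position and length. We claim that on it

$$\mathcal S=\{v<d\}\cup\{v=d,\ u\ge k\}.$$

The races with $v\ne d$ are decided as in (a), since $\mu=W^{-h+o(1)}$.

While this rule is obeyed, every winner has waited through at least $h$ bursts. It starts with $|w-W|\le W^{1-h+o(1)}$, and the same is true of the initial history. Since $T'\le C/W$, every burst has $T=T(W)+O(W^{-h+o(1)})$.

When $v=d$, the fast candidate has waited through $n-1$ fast and $d$ slow bursts. The derivative of $r(\Phi_\tau(w_e))$ with respect to $\tau$ is $O(e^{-\tau})$. Consequently

$$
r_F-\mu=D(\mu)+O(W^{-2h+o(1)}),\qquad r_S=W^{-(m-1+u)+o(1)} .
$$

The error is negligible in (14), because $2h\ge m+k-1$. Thus (13) holds exactly when $u\ge k$, which proves the claim. Since $d/m<n/k<(d+1)/m$, formula (10) gives $\rho=n/k$.

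**(c)** Now $\mu=0$, so by (12) the slow candidate wins exactly when $a_S>a_F$. This is $u\eta^2+(m-n)\eta-v>0$, or $\eta>\eta(u,v)$, which is a monotone rule.

In the notation of Theorem 1, a ratio $0<\rho<1$ occupies

$$\eta(k,l-1)<\eta<\eta(k'-1,l'),$$

and $\rho=1$ occupies $\eta>\eta(n,m-1)$. Where it is positive, $\eta(u,v)$ decreases strictly in $u$ and increases strictly in $v$. The two pairs in the displayed inequality are distinct because $\rho\in\mathcal R_{m,n}$. The interval is therefore empty only if its upper end vanishes, which means $m\ge n$ and $l'=0$. ∎

For $m=n=2$ and full mismatch, Theorem 3 gives $\rho=1$ for $\kappa>2$, a plateau $\rho=2/3$ near $\kappa=2$, and $\rho=1/2$ for $1<\kappa<2$. These are the three states of [6], in the observed order and with the observed cycles (2:2), (4:6) and (2:4). For $\kappa<1$ the slow modules are silenced. Under adaptation mismatch, the same three ratios are separated at $\eta=1/\sqrt2$ and $\eta=1/\sqrt3$.

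## 6. Discussion

The locked ratios arise from counting. Apart from the cases where both $n/\rho$ and $m\rho$ are integers, Theorem 1 shows that one of two patterns sets in. Either every slow module waits through exactly $k$ fast bursts, giving $n/k$, or every fast module waits through exactly $l$ slow bursts, giving $l/m$. Because the theorem leaves the other races free, the ratio survives any fluctuations that preserve (S) and (F).

The ratio does not determine the sequence. On the plateau $l/m$ of Theorem 3(a), all $\binom{l+n}{l}$ blocks occur at the same parameters, with cyclic shifts describing the same rhythm. The frequency ratio thus records the mismatch, while the order of bursts can store information about the initial state.

The results have two limits. First, Theorem 3 is asymptotic and does not cover the values $\theta=-0.25$, $\lambda=10$, $\epsilon=0.006$ simulated in [6]. At those values we have not verified the hypotheses of Section 4, and Table 1 is a comparison with published data. Second, under full mismatch we have not completely classified the windows around integer $\kappa$. Outside the intervals in Theorem 3(b), small variations in burst duration can decide races there, and other ratios may appear.
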